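# The arithmetic Hilbert–Samuel theorem by Noether normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Randriambololona's arithmetic Hilbert–Samuel theorem for coherent sheaves with subquotient norms. The classical arithmetic Hilbert–Samuel theorem is not assumed: it is obtained as a special case. The main step is a Noether normalization that almost preserves the metric. It reduces the theorem to computing the index of a sublattice, which is done on the finite fibres.

## 1. Introduction

### The theorem

Let $X$ be a projective scheme over $\mathbb Z$ with reduced generic fibre. All metrics are continuous and invariant under complex conjugation. Let $\bar L$ be an ample line bundle on $X$ with a semipositive metric: $-\log|\tau|$ is plurisubharmonic (psh) for every local frame $\tau$. As usual, a psh function on a complex space is locally the restriction of a psh function on an open subset of some $\mathbb C^N$.

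Let $\bar E$ be a hermitian vector bundle on $X$, let $F\subset E$ be a coherent subsheaf, and let $p:F\to\mathcal C$ be a surjection onto a nonzero coherent sheaf. Give $\Gamma(X,E\otimes L^n)_{\mathbb R}$ either the supremum norm or the $L^2$ norm of a finite measure that has a continuous positive density on the smooth locus of $X(\mathbb C)$. For large $n$, the *subquotient norm* on $\Gamma(X,\mathcal C\otimes L^n)_{\mathbb R}$ is
$$\|v\|=\inf\{\|w\| : w\in\Gamma(X,F\otimes L^n)_{\mathbb R},\ p(w)=v\}.$$

For a finitely generated abelian group $M$ with a norm on $M_{\mathbb R}$, put
$$\widehat{\deg}\,M=\log\#M_{\rm tors}+\log\frac{\operatorname{vol}(\text{unit ball})}{\operatorname{covol}(M/M_{\rm tors})}.$$

**Theorem** (Randriambololona [Ra]). *Let $d=\dim\operatorname{Supp}\mathcal C$, and let $[\mathcal C]$ be the $d$-dimensional cycle of $\mathcal C$. Then*
$$\widehat{\deg}\,\Gamma(X,\mathcal C\otimes L^n)=\frac{n^d}{d!}\,(\bar L^d\cdot[\mathcal C])+o(n^d).$$

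In [Ra] the base is the ring of integers of a number field $K$. That statement follows by regarding $X$ as a scheme over $\mathbb Z$. The heights and the supremum norms are the same. The $L^2$ norms differ by a factor at most $[K:\mathbb Q]^{1/2}$, which changes the degree by $O(n^{d-1})$.

### Earlier proofs

Gillet and Soulé [GS] treated vector bundles, with smooth generic fibre and smooth positive metrics. They used arithmetic Riemann–Roch and the asymptotics of analytic torsion. Abbes and Bouche [AB] gave a direct proof of the classical theorem using $L^2$ methods and Bergman kernel asymptotics. Zhang [Zh, Theorem 1.4] allowed singular generic fibres by resolving the singularities.

Randriambololona deduced the general theorem from Zhang's by means of an extension theorem with norm control. Following Bost [Bo], he proved the latter by applying Andreotti–Grauert finiteness to a disc bundle.

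More recently, Ni [Ni1, Ni2] treated coherent sheaves, also on nonreduced schemes. His proof uses a deformation invariance theorem in the bornological framework of Bost and Charles. Chen and Moriwaki [CM] proved the formula for line bundles over adelic curves. They use the volume–energy formula of Berman and Boucksom [BB] and its non-archimedean analogue, a projection to projective space for one inequality, and Harder–Narasimhan filtrations for the other.

### What is new

The contribution is the proof. It uses no earlier case of the arithmetic Hilbert–Samuel theorem. It also needs no Bergman kernel asymptotics, volume–energy formula, deformation, or resolution of singularities. The extension theorem of [Ra] is neither used nor reproved.

The idea is as follows. On an integral subscheme $Z$ of dimension $d$ that dominates $\operatorname{Spec}\mathbb Z$, the metric can be approximated using only $d$ sections of a power of $L$ (Lemma 2). These sections define a map to $\mathbb P^{d-1}$, and hence a second lattice in $\Gamma(Z,L^n)_{\mathbb R}$. This lattice is generated by bounded vectors and has no very short vector, so its degree is negligible. The relative index of the two lattices gives the height.

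Several ingredients have antecedents.

- Lemma 1 is known [Zh, Theorem 3.5], [Mo]. We prove it with Rosay's approach to the local maximum principle [Ro].
- Lemma 2 is in the spirit of Bishop's special polyhedra [Bi] and of lemniscate theorems over $\mathbb C$ [BLL, Nv].
- Index computations along a vertical divisor are familiar from non-archimedean volumes [BGJKM].
- Section 5 uses the usual dévissage, as does [Ra]. Lemma 4 is the easy half of the norm comparison in [Ra], proved here locally.

## 2. Standard facts

We call a scheme or a coherent sheaf *vertical* if it is killed by a nonzero integer. An integral scheme that is not vertical is *horizontal*. Besides basic algebraic and analytic geometry, including Serre's finiteness and vanishing theorems, we use the following facts.

**(F1) Formal properties of heights** ([BGS, §§2–3]; [Ma, §5] for continuous metrics). Arithmetic intersection numbers are symmetric and multilinear, and satisfy the projection formula. On a variety over $\mathbb F_p$ they are $\log p$ times the geometric ones. If $D$ is a vertical Cartier divisor, intersecting with $\mathcal O(D)$, trivially metrized, is restriction to the cycle $[D]$.

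Let $Z$ be horizontal of dimension $d$, and put $\delta=\deg_L Z_{\mathbb Q}$. Replacing a semipositive metric $|\cdot|$ on $L$ by a semipositive metric $e^{-\phi}|\cdot|$ adds to $(\bar L^d\cdot Z)$ a number between $d\delta\min\phi$ and $d\delta\max\phi$.

**(F2) Snapper's polynomial** ([Kl, Chapter I]). Let $T$ be a vertical sheaf on a projective $\mathbb Z$-scheme, with support of dimension at most $e$ and $e$-dimensional cycle $[T]$. Put $\chi(T)=\sum_i(-1)^i\log\#H^i(T)$. For line bundles $A$ and $B$,
$$\chi(T\otimes A^a\otimes B^b)=\frac{((aA+bB)^e\cdot[T])}{e!}+\text{a polynomial in $(a,b)$ of degree}<e.$$
(Filter $T$ by sheaves killed by primes to reduce to the usual statement over a field.) In particular, $\log\#\Gamma(T\otimes A^k)=O(k^e)$ if $A$ is ample.

**(F3) Markov's inequality.** A real polynomial $P$ of degree at most $\ell$ satisfies $\max_{[-1,1]}|P'|\le\ell^2\max_{[-1,1]}|P|$.

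**(F4) Hulls in $\mathbb C^N$.** Let $\Sigma\subset\mathbb C^N$ be compact, with polynomial hull $\widehat\Sigma$. If $g$ is psh near $\widehat\Sigma$, then $\max_{\widehat\Sigma}g=\max_\Sigma g$. This is [Hö, Theorem 4.3.4], applied in a polynomial polyhedron around $\widehat\Sigma$, together with the Oka–Weil theorem [Hö, Theorem 2.7.7].

**(F5) Maps of coherent analytic sheaves are continuous** ([GR, Chapter V, §6]). Let $U$ be a reduced complex space and $F$ a coherent subsheaf of a vector bundle on $U$. Let $V$ be a vector bundle on a reduced closed subspace $Y$. Any $\mathcal O_U$-linear map $F\to V$ induces a map $F(U)\to V(Y)$ that is continuous for uniform convergence on compact sets.

## 3. Noether normalization with norms

**Lemma 1.** *For $x\in X(\mathbb C)$ and $\varepsilon>0$ there are $m\ge1$ and $t\in\Gamma(X,L^m)_{\mathbb C}$ with $|t(x)|>e^{-\varepsilon m}\sup_{X(\mathbb C)}|t|$.*

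*Proof.* Replacing $L$ by a power, assume that it embeds $X_{\mathbb C}$ in $\mathbb P^{N-1}$. Let $W\subset\mathbb C^N$ be the affine cone. The dual metric is a continuous function $u$ on $W$ with $u(\lambda z)=|\lambda|u(z)$, and it is positive and psh away from $0$. We claim that the compact set $\Sigma=\{u\le1\}$ is polynomially convex.

Clearly $\widehat\Sigma\subset W$. Suppose that $\widehat\Sigma\ne\Sigma$. For small $\eta>0$, the function $u+\eta|z|^2$ attains its maximum $\kappa$ on $\widehat\Sigma$ at a point $z_0\notin\Sigma$. Take a ball $\Omega$ with centre $z_0$ and radius $r$, so small that $\overline\Omega$ misses $\Sigma$ and $u$ has a psh extension near $\overline\Omega$. The function
$$g=u+\eta\bigl(|z|^2-|z-z_0|^2\bigr)-\kappa+\eta r^2/2$$
is psh near $\overline\Omega$, because the bracket is affine. It is positive at $z_0$. It is negative on $\widehat\Sigma\cap\partial\Omega$, and hence near that set by upper semicontinuity. Therefore the function equal to $\max(g,0)$ in $\Omega$ and to $0$ elsewhere is psh near $\widehat\Sigma$. It vanishes on $\Sigma$ and is positive at $z_0$, contradicting (F4). This proves the claim.

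Now take $z\in W$ above $x$ with $u(z)=e^\varepsilon$. It suffices to find a homogeneous polynomial $t$ with $|t(z)|>\max_\Sigma|t|$. If there were none, Cauchy's inequalities for the homogeneous components would give $|P(z)|\le(1+\deg P)\max_\Sigma|P|$ for every polynomial $P$. Applying this to the powers of $P$ would give $z\in\widehat\Sigma=\Sigma$, which is false. ∎

**Lemma 2.** *Let $Z\subset X$ be a horizontal integral closed subscheme of dimension $d$, and let $\varepsilon>0$. For arbitrarily large $m$ there are $s_1,\dots,s_d\in\Gamma(X,L^m)$ such that*
$$\min_{Z(\mathbb C)}\ \max_i|s_i|\;>\;e^{-\varepsilon m}\max_{X(\mathbb C)}\ \max_i|s_i|.\tag{1}$$

*Proof.* Condition (1) is open and invariant under scaling, so it suffices to find the $s_i$ in $\Gamma(X,L^m)_{\mathbb R}$. For a tuple $t$ of sections, write $|t|_2=(\sum|t_i|^2)^{1/2}$.

By Lemma 1 and compactness, there are finitely many sections $\sigma_i\in\Gamma(X,L^{m_i})_{\mathbb C}$ of supremum norm $1$ such that the sets $\{|\sigma_i|>e^{-\varepsilon m_i/2}\}$ cover $X(\mathbb C)$. Let $m$ be any common multiple of the $m_i$. The real and imaginary parts of the $\sigma_i^{m/m_i}$ form a tuple $t\in\Gamma(X,L^m)_{\mathbb R}^{\,q}$ with
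$$\tfrac12e^{-\varepsilon m/2}\le|t|_2\le\sqrt q\quad\text{on }X(\mathbb C).$$
Here **$q$ does not depend on $m$**. Adding zeros, assume that $q\ge d$.

We show that if $q>d$, any real $q$-tuple $t$ can be replaced by a real $(q-1)$-tuple $t'$ with
$$|t'|_2\le|t|_2\ \text{ on }X(\mathbb C),\qquad |t'|_2\ge c\,m^{-2(d-1)}|t|_2\ \text{ on }Z(\mathbb C),\tag{2}$$
where $c>0$ is independent of $m$ and $t$. Doing this $q-d$ times loses only a factor polynomial in $m$, so it gives (1) for large $m$.

Choose an integer $c_1$ with $\operatorname{rk}\Gamma(Z,L^k)\le c_1k^{d-1}$ for all $k\ge1$, and put $\ell=d!\,c_1m^{d-1}$. The space of forms of degree $\ell$ in $q$ variables has dimension greater than $\ell^d/d!=c_1(m\ell)^{d-1}$. So some nonzero real form $P$ of degree $\ell$ satisfies $P(t)=0$ on $Z(\mathbb C)$.

Let $a$ maximize $|P|$ on the cube $[-1,1]^q$. By (F3), $|\partial^\alpha P(a)|\le\ell^{2|\alpha|}|P(a)|$ for every multi-index $\alpha$. Taylor's formula gives
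$$|P(a+w)-P(a)|\le\bigl(e^{\ell^2\sum|w_i|}-1\bigr)|P(a)|\qquad(w\in\mathbb C^q).$$
Thus $P$ has no complex zero within distance $1/(2\sqrt q\,\ell^2)$ of $a$. If $z\neq0$ and $P(z)=0$, then $P$ vanishes on the line $\mathbb Cz$, and so
$$\frac{\operatorname{dist}(z,\mathbb Ca)}{|z|_2}=\frac{\operatorname{dist}(a,\mathbb Cz)}{|a|_2}\ge\frac1{2q\ell^2}.$$
Let $t'$ be the orthogonal projection of $t$ to $a^\perp$, written in a real orthonormal basis. Then $t'$ satisfies (2). ∎

## 4. The main computation

**Proposition 3.** *Let $Z\subset X$ be a horizontal integral closed subscheme of dimension $d$. Suppose that for large $n$ the lattices $M_n=\Gamma(Z,L^n)$ carry norms with the following properties.*

*(a) $\|tv\|\le\sup_{X(\mathbb C)}|t|\cdot\|v\|$ for all $m\ge0$, $t\in\Gamma(X,L^m)$ and $v\in M_n$.*

*(b) For each $\varepsilon>0$ there is $C_\varepsilon$ such that $\sup_{Z(\mathbb C)}|v|\le C_\varepsilon e^{\varepsilon n}\|v\|$ for all large $n$ and all $v\in M_n$.*

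*Then $\widehat{\deg}\,M_n=h\,n^d/d!+o(n^d)$, where $h=(\bar L^d\cdot Z)$.*

*Proof.* Put $\delta=\deg_LZ_{\mathbb Q}$. The rank of $M_n$ is $\rho_n\sim\delta n^{d-1}/(d-1)!$. Fix $\varepsilon>0$. It suffices to prove
$$\limsup_{n\to\infty}\Bigl|\frac{d!}{n^d}\,\widehat{\deg}\,M_n-h\Bigr|\le(3d+1)\delta\varepsilon.\tag{3}$$

Let $h_0$ be the Fubini–Study height of $\mathbb P^{d-1}_{\mathbb Z}$. Take $m$ and $s_1,\dots,s_d$ as in Lemma 2, with $\varepsilon m\ge\max(|h_0|,\log d)$.

Multiplying the metric of $L$ by $e^{-\gamma}$ and the norm of $M_n$ by $e^{-\gamma n}$ preserves (a) and (b). It adds $d\delta\gamma$ to $h$ and $\gamma n\rho_n$ to $\widehat{\deg}\,M_n$, so it does not change the left side of (3). We may therefore assume
$$\max_i|s_i|\le1\ \text{ on }X(\mathbb C),\qquad \max_i|s_i|\ge e^{-\varepsilon m}\ \text{ on }Z(\mathbb C).\tag{4}$$

The common zero scheme of the $s_i$ in $Z$ is vertical. Let $\nu:Z'\to Z$ be its blow-up, and let $D$ be the exceptional Cartier divisor, which is vertical and possibly empty. Then $Z'$ is integral and $Z'_{\mathbb Q}=Z_{\mathbb Q}$. Put
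$$A=\nu^*L^m,\qquad B=A(-D)\subset A.$$
The $s_i$ generate $B$, so they define a morphism $\pi:Z'\to\mathbb P^{d-1}_{\mathbb Z}$ with $\pi^*\mathcal O(1)=B$. On the generic fibre $B=L^m$ is ample, so there $\pi$ is finite and surjective of degree $m^{d-1}\delta$.

It is enough to prove (3) along $n=mk+j$, with $0\le j<m$ fixed and $k\to\infty$. Implied constants below may depend on everything except $k$. Put $G=\nu^*L^j$. We have three lattices in the normed space $(M_n)_{\mathbb R}$:
$$M_n\ \subset\ M_n'=\Gamma(Z',G\otimes A^k)\ \supset\ \Lambda_n=\Gamma(Z',G\otimes B^k).$$

**Step 1. The height is almost an intersection number on $D$.** Give $B$ the metric of $A$. By (F1),
$$m^dh-(\bar B^d\cdot Z')=S,\qquad\text{where}\quad S=\sum_{i=0}^{d-1}(A^{d-1-i}B^i\cdot[D]).$$
The pullback by $\pi$ of the Fubini–Study metric is $|\cdot|/|s|_2$. For this metric on $B$, the projection formula shows that $Z'$ has height $m^{d-1}\delta h_0$. By (4), $\bigl|\log|s|_2\bigr|\le\varepsilon m$ on $Z(\mathbb C)$. Hence (F1) gives
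$$|m^dh-S|\le m^{d-1}\delta\,(|h_0|+d\varepsilon m)\le(d+1)\delta\varepsilon\,m^d.\tag{5}$$

**Step 2. The same number gives the relative index.** Both $\nu$ and $\pi$ are finite over $\mathbb Q$. So for $i\ge1$ the sheaves $R^i\nu_*G$ and $R^i\pi_*G$ are vertical, and their supports have dimension at most $d-1$. For large $k$, Serre vanishing and the Leray spectral sequence give
$$H^i(Z',G\otimes A^k)=\Gamma(R^i\nu_*G\otimes L^{mk}),\qquad H^i(Z',G\otimes B^k)=\Gamma(R^i\pi_*G\otimes\mathcal O(k)).$$
By (F2), these groups have order $e^{O(k^{d-1})}$ for $i\ge1$. So does $M'_n/M_n$, because $\nu_*\mathcal O_{Z'}/\mathcal O_Z$ is vertical.

Put $T_k=(G\otimes A^k)/(G\otimes B^k)$. The long exact cohomology sequence now gives
$$\widehat{\deg}\,M_n-\widehat{\deg}\,\Lambda_n=\log\frac{[M'_n:\Lambda_n]}{[M'_n:M_n]}=\chi(T_k)+O(k^{d-1}).$$
The sheaf $T_k$ has a filtration with quotients $(G\otimes A^{k-b}\otimes B^b)|_D$, for $0\le b<k$. By (F2),
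$$\chi(T_k)=\sum_{b=0}^{k-1}\frac{\bigl(((k-b)A+bB)^{d-1}\cdot[D]\bigr)}{(d-1)!}+O(k^{d-1}).$$
This is a Riemann sum. Since $\binom{d-1}{i}\int_0^1x^i(1-x)^{d-1-i}\,dx=1/d$, we obtain
$$\widehat{\deg}\,M_n-\widehat{\deg}\,\Lambda_n=\frac{k^d}{d!}\,S+O(k^{d-1}).\tag{6}$$

**Step 3. The lattice $\Lambda_n$ has bounded generators.** For a fixed large $k_0$, the module
$$\bigoplus_{k\ge k_0}\Lambda_{mk+j}=\bigoplus_{k\ge k_0}\Gamma(\mathbb P^{d-1}_{\mathbb Z},\pi_*G\otimes\mathcal O(k))$$
is finitely generated over $\mathbb Z[s_1,\dots,s_d]$. So $\Lambda_n$ is generated by products $s^\alpha v$, with $v$ in a fixed finite set. By (a) and (4), their norms are at most a constant $R$ independent of $n$.

**Step 4. The lattice $\Lambda_n$ has no very short vector.** Choose an integer $c\ge1$ that kills $\mathcal O_D$, so that $cA\subset B$. Let $0\ne v\in\Lambda_n$. Then $c^jv^m$ is a section of $B^n$. Hence
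$$f=c^jv^m/s_1^n$$
is a regular function on the inverse image under $\pi$ of the affine chart $\operatorname{Spec}\mathbb Z[y]$, where $y=(s_2/s_1,\dots,s_d/s_1)$.

Since $\pi$ is proper, $f$ is integral over $\mathbb Z[y]$. This ring is integrally closed, so the norm of $f$ from $\mathbb Q(Z)$ to $\mathbb Q(y)$ is a nonzero polynomial $Q\in\mathbb Z[y]$. For complex $y$ outside a hypersurface, $Q(y)=\prod_{\pi(x)=y}f(x)$.

A nonzero polynomial with integer coefficients has maximum modulus at least $1$ on the unit torus, by Cauchy's inequalities. The complement of the hypersurface is dense in the torus, and the inverse image of the torus is compact. So $|f(x)|\ge1$ at some point $x$ above the torus. At this point all the $|s_i(x)|$ are equal, and (4) gives
$$|v(x)|\ge c^{-j/m}|s_1(x)|^{n/m}\ge c^{-1}e^{-\varepsilon n}.$$
By (b), $\|v\|\ge r_n$, where $r_n=(cC_\varepsilon)^{-1}e^{-2\varepsilon n}$.

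**Conclusion.** By Step 3, the closed balls of radius $\rho_nR$ centred at the points of $\Lambda_n$ cover the space. By Step 4, the open balls of radius $r_n/2$ with these centres are disjoint. Comparing volumes gives
$$-\rho_n\log(\rho_nR)\le\widehat{\deg}\,\Lambda_n\le\rho_n\log(2/r_n).$$
Thus $\limsup d!\,n^{-d}\,|\widehat{\deg}\,\Lambda_n|\le2d\delta\varepsilon$. Together with (5) and (6), this proves (3). ∎

For the supremum norms on $Z(\mathbb C)$, conditions (a) and (b) are trivial. So we have already proved the classical theorem for $\Gamma(Z,L^n)$, with singular generic fibre and continuous metric allowed.

## 5. Subquotients

It remains to check (b) for subquotient norms and to filter $\mathcal C$.

**Lemma 4.** *Let $Z\subset X$ be a horizontal integral closed subscheme, $F\subset E$ a coherent subsheaf, and $p:F\to L^a|_Z$ a morphism, where $a\in\mathbb Z$. For each $\varepsilon>0$ there is $C_\varepsilon$ such that*
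$$\sup_{Z(\mathbb C)}|p(w)|\le C_\varepsilon e^{\varepsilon n}\|w\|$$
*for all $n\ge0$ and $w\in\Gamma(X,F\otimes L^n)_{\mathbb R}$. Here $\|w\|$ is either the supremum norm or the $L^2$ norm.*

*Proof.* By compactness, it suffices to bound $|p(w)|$ near a given point of $Z(\mathbb C)$. Choose an open neighbourhood $U\subset X(\mathbb C)$ of this point on which $E$ is trivial and $L$ has a frame $\tau$ with $1\le|\tau|\le e^\varepsilon$. Let $V$ be a compact neighbourhood of the point in $U\cap Z(\mathbb C)$. By (F5), there are a compact set $\Sigma\subset U$ and a constant $C$ such that
$$\sup_V|p(f)|\le C\sup_\Sigma|f|\qquad\text{for all }f\in F(U).$$
Taking $f=w/\tau^n$ proves the lemma for the supremum norm.

For the $L^2$ norm we need in addition that $\sup_\Sigma|f|\le C'\|f\|_{L^2(U)}$ for holomorphic functions $f$ on $U$. On a compact set of smooth points, this is the mean value inequality.

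Near a singular point, represent each local branch as a finite branched covering $\varphi$ of a neighbourhood of $0\in\mathbb C^e$. The singular points of $X(\mathbb C)$ on this branch map into a hypersurface. In suitable linear coordinates, this hypersurface misses $\overline{\Delta'}\times\partial\Delta$ for some small polydisc $\Delta'\times\Delta\subset\mathbb C^{e-1}\times\mathbb C$ centred at $0$. Apply the maximum principle on the curves $\varphi^{-1}(\{y\}\times\overline\Delta)$. It bounds $|f|$ on $\varphi^{-1}(\Delta'\times\Delta)$ by its maximum on $\varphi^{-1}(\overline{\Delta'}\times\partial\Delta)$, which is a compact set of smooth points. ∎

*Proof of the Theorem.* First, let $0\to M'\to M\to M''\to0$ be an exact sequence, where $M$ is normed and $M'$ and $M''$ carry the restricted and quotient norms. Then
$$|\widehat{\deg}\,M-\widehat{\deg}\,M'-\widehat{\deg}\,M''|\le\operatorname{rk}M\cdot\log2.\tag{7}$$
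To see this, normalize each Haar measure so that the covolume equals the order of the torsion subgroup. These measures are compatible with the exact sequence, and the degrees are the logarithms of the volumes of the unit balls $\mathbf B,\mathbf B',\mathbf B''$. Each fibre of $\mathbf B\to\mathbf B''$ lies in a translate of $2\mathbf B'$. Each fibre above $\frac12\mathbf B''$ contains a translate of $\frac12\mathbf B'$. Fubini's theorem gives (7).

Next, let $Z$ be the reduced closure of an associated point of $\mathcal C$. The subsheaf of $\mathcal C$ killed by the ideal of $Z$ is nonzero at the generic point of $Z$. A high twist of it therefore has a global section that is nonzero there. This gives an injection $L^a|_Z\to\mathcal C$ for some $a$. Repeating this with the quotient gives, by noetherianity, a finite filtration
$$0=\mathcal C_0\subset\dots\subset\mathcal C_r=\mathcal C,\qquad\mathcal C_i/\mathcal C_{i-1}\simeq L^{a_i}|_{Z_i}.$$
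Here $Z_i$ is integral of dimension $d_i\le d$, and $[\mathcal C]=\sum_{d_i=d}[Z_i]$.

For large $n$, this filters $\Gamma(X,\mathcal C\otimes L^n)$ with quotients $\Gamma(Z_i,L^{n+a_i})$. The induced norm of an element of the $i$-th quotient is the infimum of the norms of its lifts to $\Gamma(X,p^{-1}(\mathcal C_i)\otimes L^n)_{\mathbb R}$. We claim that
$$\widehat{\deg}\,\Gamma(Z_i,L^{n+a_i})=\frac{n^{d_i}}{d_i!}(\bar L^{d_i}\cdot Z_i)+o(n^{d_i}).\tag{8}$$

If $Z_i$ is vertical, this is (F2) together with Serre vanishing. If $Z_i$ is horizontal, the norms satisfy (a), since we can multiply a lift by $t$. They satisfy (b) by Lemma 4. So (8) follows from Proposition 3.

The rank of $\Gamma(X,\mathcal C\otimes L^n)$ is $O(n^{d-1})$, and is zero if $d=0$. Summing (8) over $i$ and using (7) proves the Theorem. ∎
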